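\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact long-time reflection laws at the quasi-resonances of one-dimensional disordered mosaic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the long-time decay of the disorder-averaged reflectance $\langle R(t)\rangle$ of a wave packet incident on a semi-infinite lattice whose potential is random on every $\kappa$-th site. Numerical work has assigned the diffusive law $t^{-3/2}$ to the $\kappa-1$ quasi-resonance energies $E_R$ of this lattice. We prove that this law is not asymptotic and find the two laws that replace it. If the mean of the random potential equals the background potential, then $\int_t^\infty\langle R\rangle\,dt'$ is asymptotic to $(\sqrt3/2\pi)\sum|f(E_R)|^2\,t^{-1}\ln t$, where $f$ is the spectrum of the packet. The coefficient $\sqrt3/2\pi$ is independent of $\kappa$ and of the strength and distribution of the disorder. For any other mean, the same integral decays as $t^{-3/4}$ with an explicit coefficient. Averaged over time windows of fixed relative width, the reflectance therefore decays as $t^{-2}\ln t$ or as $t^{-7/4}$. The proof applies to the lattice model at any disorder strength.
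\end{abstract}

\maketitle

\section{Introduction}

Interference between multiply scattered waves can halt transport in a random medium \cite{And}, and in one dimension it normally does so at every energy. One way to observe this localization is to send a pulse into the sample and record the echo. The disorder-averaged reflectance $\langle R(t)\rangle$ decays as $t^{-2}$ when the states are localized and as $t^{-3/2}$ when the wave diffuses \cite{Whi,Tit,Ski}. The first law is tied to the statistics of long Wigner delay times and narrow resonances, which are known in detail for weak disorder at generic energies \cite{Tex,Fyo}.

Localization weakens at special energies if the disorder is confined to every $\kappa$-th site. This system was first studied as the diluted Anderson model \cite{Hil,Mou} and is now called the disordered mosaic lattice. At $\kappa-1$ quasi-resonance energies, one solution of the wave equation vanishes on all random sites. For centered disorder, Longhi \cite{Lon} related the divergence of the localization length at these energies to the band-edge scaling of Derrida and Gardner \cite{DG}. For disorder of nonzero mean, Drabkin, Kirsch, and Schulz-Baldes \cite{DKS} found the analogous scaling in the random Kronig-Penney model. Nakano and Xia \cite{NX} recently obtained exact exponents for the spreading of a packet in the bulk of a $\kappa=2$ lattice with positive disorder.

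For time-resolved reflection from this lattice, the best available result is, to our knowledge, the numerical one of Nguyen, Phung, and Kim \cite{NPK}. They fitted $\langle R(t)\rangle$ to $t^{-\gamma}$ and found that $\gamma$ falls from 2 to about $3/2$ at the quasi-resonances, almost independently of the disorder strength. They interpreted this as the onset of classical diffusion. Transmission and spreading were examined numerically in a sequel \cite{NK}.

The aim of this paper is to find the true long-time behavior, including its coefficient. We will show that it is never diffusive. For centered disorder, the quasi-resonances multiply the $t^{-2}$ law by a logarithm with a universal coefficient. For disorder that is not centered, they produce the exponent $7/4$. The main difficulty is that the relevant energies approach the quasi-resonances as $t$ grows. We therefore need the distribution of delay times uniformly in a range where the localization length diverges.

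In Sec.~II, we define the model and reduce the problem to a correlation function at two energies. In Sec.~III, we state the results, prove them, and discuss the numerical exponent $3/2$. Section IV contains our conclusions.

\section{Theoretical model and method}

\subsection{Model}

We consider the tight-binding equation
\begin{equation}
\psi_{n-1}+\psi_{n+1}+\varepsilon_n\psi_n=E\psi_n .
\end{equation}
The sites $n\le0$ form a lead with $\varepsilon_n=0$, where $E=2\cos q$ and $0<q<\pi$. In the sample $n\ge1$, we set $\varepsilon_{m\kappa}=\beta_m$ and $\varepsilon_n=V_0$ on all other sites, with $\kappa\ge2$. The $\beta_m$ are independent and have a common bounded probability density of compact support. The uniform distribution on $[-W,W]$ used in Ref.~\cite{NPK} is an example. We write
\begin{equation}
b_m=V_0-\beta_m,\qquad \bar b=\langle b_m\rangle,\qquad v=\langle b_m^2\rangle-\bar b^2 ,
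\end{equation}
and call the disorder centered if $\bar b=0$. The quasi-resonance energies are
\begin{equation}
E_R=V_0+2\cos k_R,\qquad k_R=\pi n/\kappa\quad(n=1,\dots,\kappa-1).
\end{equation}
We assume that none of them equals $\pm2$. For those inside the band of the lead, we write $E_R=2\cos q_R$.

\subsection{Method}

Let $\psi$ be the solution that decays in the sample, and let $Z(E)=-\psi_1/\psi_0$. Matching it to $e^{-iqn}+\tilde r e^{iqn}$ in the lead gives
\begin{equation}
\tilde r(E)=-\frac{Z+e^{-iq}}{Z+e^{iq}}=-1+\frac{2i\sin q}{Z+e^{iq}} .
\label{refl}
\end{equation}
For a packet with spectrum $f(E)$, we define
\begin{equation}
R(t)=\left|\frac1{2\pi}\int_{-2}^{2}dE\,\tilde r(E)f(E)e^{-iEt}\right|^2,\qquad
S(t)=\int_t^\infty\langle R(t')\rangle\,dt' .
\end{equation}
Thus $S(t)$ is the mean intensity still to be reflected at time $t$. We take $f$ to be an entire function. This includes the Gaussian $f=(2\pi)^{1/4}\sigma^{-1/2}\exp[-(E-E_0)^2/4\sigma^2]$ of Ref.~\cite{NPK}.

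Let $g=\tilde rf$ on $[-2,2]$ and $g=0$ elsewhere. By Parseval's identity,
\begin{equation}
Q(\omega)\equiv\int dE\,\langle|g(E+\omega)-g(E)|^2\rangle=4\pi\int dt\,(1-\cos\omega t)\langle R(t)\rangle .
\end{equation}
We use Pitman's Tauberian theorem \cite{Pit} in the following form. If $Q(\omega)\sim\omega^\alpha l(1/\omega)$ as $\omega\to0^+$, where $0<\alpha<2$ and $l$ is slowly varying, then
\begin{equation}
\int_{|t'|>t}\langle R(t')\rangle\,dt'\sim\frac{\Gamma(\alpha)\sin(\pi\alpha/2)}{2\pi^2}\,t^{-\alpha}l(t).
\label{pitman}
\end{equation}

Negative times contribute only $O(1/t)$ to Eq.~(\ref{pitman}). To see this, continue $\tilde r$ to the rectangle $|{\rm Re}\,E|\le2$, $0<{\rm Im}\,E\le1$. There ${\rm Im}\,Z>0$ and $q=q_1-iq_2$ with $\sin q_1\ge\tanh q_2>0$. Hence $|Z+e^{iq}|\ge\sin q_1$ and $|\sin q|\le C\sin q_1$, so $\tilde r$ is bounded. Moving the contour to the other three sides gives $R(t)\le C/t^2$ for $t<0$.

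The ratios $Z_m=-\psi_{m\kappa+1}/\psi_{m\kappa}$ all have the law of $Z=Z_0$ and obey
\begin{equation}
Z_{m-1}=\Phi(Z_m+b_m),
\label{rec}
\end{equation}
where $\Phi$ is the $\kappa$-th iterate of $x\mapsto1/(V_0-E-x)$. The variable $Z_m$ is independent of $b_1,\dots,b_m$.

For $E\ne E_R$, the map $\Phi$ does not fix $\infty$, so the maps (\ref{rec}) generate all real M\"obius maps of positive determinant. By Furstenberg's theory \cite{BL}, the Lyapunov exponent per cell $\Lambda(E)$ is then positive and continuous, and the decaying solution exists almost surely. The function $Z$ is the Green function of the isolated sample at site 1. Its spectrum is almost surely pure point by the Simon-Wolff criterion \cite{SW}. Therefore
\begin{equation}
Z(E)=\sum_k\frac{\mu_k}{E_k-E},\qquad
Z'(E)\equiv\sum_k\frac{\mu_k}{(E_k-E)^2}=\sum_{n\ge1}\frac{\psi_n^2}{\psi_0^2},\qquad \mu_k>0 .
\label{poles}
\end{equation}
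The quantity $Z'$ measures the delay time and obeys the $E$ derivative of Eq.~(\ref{rec}).

Near a quasi-resonance, put $\delta=E-E_R$ and $a=\kappa/(2\sin^2k_R)$. Up to sign, the matrix of $\Phi$ is
\begin{equation}
1+a\delta\begin{pmatrix}\cos k_R&1\\-1&-\cos k_R\end{pmatrix}+O(\delta^2).
\label{Phi}
\end{equation}
We distinguish four regimes, each with a scale $\lambda$ and a weight $D$:
\[
\begin{array}{clll}
0:&E\text{ in a compact set containing no }E_R,\quad&\lambda=1,&D=1;\\
{\rm I}:&\bar b=0,&\lambda=|v/a\delta|^{1/3},\quad&D=|\delta|^{-1};\\
{\rm II}:&\bar b\delta>0,&\lambda=|\bar b/a\delta|^{1/2},&D=|\delta|^{-3/2};\\
{\rm III}:&\bar b\delta<0,&\lambda=|\bar b/a\delta|^{1/2},&D=|\delta|^{-3/2}\ln(1/|\delta|).
\end{array}
\]
In regimes I--III, $|\delta|$ is small. The positive constants $C$ and $c$ never depend on $\delta$ or $\omega$. The symmetry $(\varepsilon_n,E,Z)\to(-\varepsilon_n,-E,-Z)$ lets us take $\delta>0$ in I, and $\bar b>0$ in II and III, in all arguments involving a single energy.

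Put $X=Z/\lambda=\tan\theta$, with $\theta$ defined modulo $\pi$, and $\mathbf e=(\sin\theta,\cos\theta)^{\rm T}$. Equation (\ref{rec}) becomes the action on $\mathbf e$ of a unimodular matrix $T$, analytic in $1/\lambda$:
\begin{align}
T&=1+\frac b\lambda\begin{pmatrix}0&1\\0&0\end{pmatrix}-h\begin{pmatrix}0&0\\1&0\end{pmatrix}+O(\lambda^{-3}),\qquad h=\frac v{\lambda^2}&&\text{(I)},\label{TI}\\
T&=1+\frac1\lambda\begin{pmatrix}0&b\\ \mp\bar b&0\end{pmatrix}+O(\lambda^{-2})&&\text{(II, III)}.\label{TII}
\end{align}
The upper sign applies in II. The map $\theta\mapsto T\theta$ has derivative $J=|T\mathbf e|^{-2}$, and $\Lambda=-\langle\ln J\rangle/2$. The variable $\theta'=Z'\cos^2\theta/\lambda$ is mapped by one cell according to
\begin{equation}
\theta'\mapsto J\theta'+a\lambda\,[\sin^2\theta+O(1/\lambda)],
\label{delayrec}
\end{equation}
where the last term is nonnegative.

We will repeatedly use stationarity, which says that the mean change of a test function across one cell is zero. This is a standard device \cite{PF}. We write $\langle\cdots\rangle_b$ for the average over one cell alone.

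\section{Analytical results and discussion}

\subsection{Analytical results}

\begin{theorem}
Suppose that $f(E_R)\ne0$ for at least one $E_R$ in $(-2,2)$, and let the sums below run over all $E_R$ in this interval. As $t\to\infty$,
\begin{align}
S(t)&\sim\frac{\sqrt3}{2\pi}\,\frac{\ln t}{t}\sum_{E_R}|f(E_R)|^2&&\text{if }\bar b=0,\label{main1}\\
S(t)&\sim\frac{2^{3/4}|\bar b|}{(vt)^{3/4}}\sum_{E_R}|f(E_R)|^2\left(\frac{\sin q_R\,\sin^2k_R}{\kappa}\right)^{1/4}&&\text{if }\bar b\ne0.\label{main2}
\end{align}
\end{theorem}

Taking differences gives the integral of $\langle R\rangle$ over $[t,st]$ for any fixed $s>1$. In this window-averaged sense, $\langle R(t)\rangle$ decays as $t^{-2}\ln t$ in the first case and as $t^{-7/4}$ in the second. A law $\langle R\rangle\propto t^{-3/2}$ would require $S\propto t^{-1/2}$ and is excluded in both cases.

The main setting of Ref.~\cite{NPK} has $V_0=0$ and a narrow Gaussian packet centered at a quasi-resonance. Apart from the exponentially small weights of the other quasi-resonances, Eq.~(\ref{main1}) then reads
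\begin{equation}
S(t)\sim\sqrt{\frac{3}{2\pi}}\;\frac{\ln t}{\sigma t}
\end{equation}
for every $W$ and $\kappa$. The example $V_0=0.2$ of that paper falls under Eq.~(\ref{main2}).

The proof occupies the next four subsections. We bound the distribution of $\theta$, deduce a uniform bound on the tail of $Z'$, find the limiting law of $(Z,Z')$, and then evaluate $Q(\omega)$.

\subsection{Phase distribution and growth of solutions}

\begin{lemma}\label{Ldens}
The law of $\theta$ has a density $p$. Its supremum $P$ is at most $C$ in regimes 0, I, and II, and at most $C\lambda$ in III. Moreover, $\langle(1+Z^2)^{-1}\rangle$ is at most $C/\lambda$ in I and II, and at most $C/\lambda^2$ in III.
\end{lemma}

\begin{proof}
The density of $Z_1+b_1$ is bounded by the supremum of that of $b_1$. Since $\Phi^{-1}(\infty)$ is finite, the density of $Z_0$ is $O(x^{-2})$ at infinity, and so is that of $Z_1+b_1$. Thus $P$ is finite, and it is uniformly bounded in regime 0.

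Near $X=\infty$, use $u=-1/X$. The density $\tilde p(u)$ is a fixed point of the positive operator $\mathcal K\tilde p=\langle(\tilde p\circ T^{-1})(T^{-1})'\rangle_b$. For $w=1+u\,{\rm sgn}\,\delta$, Eqs.~(\ref{TI}) and (\ref{TII}) give
\[
\mathcal Kw=w-a|\delta|\lambda\,[1+O(u)+O(1/\lambda)] .
\]
For a large fixed $L$, we therefore have $\mathcal Kw\le(1-c|\delta|\lambda)w$ on $|u|\le1/L$. The supremum of $\tilde p/w$ there cannot exceed its supremum on $1/L\le|u|\le2/L$. Hence $P\le C\sup_{|X|\le L}p$. Since $\Phi'\to1$ for $|x|\le2L\lambda$, this already gives $P\le C\lambda$.

Next let $|x_0|\le(L+1)\lambda$, and let $\chi\ge0$ be a smooth cutoff equal to 1 on $[-L-2,L+2]$. We use the test function
\[
U(x)=|x-x_0|\,\chi(x/\lambda)\quad\text{(I)},\qquad
U(x)=-\min\{1,e^{-\eta(x-x_0)}\}\,\chi(x/\lambda)\quad\text{(II)}.
\]
On its support, the step $\Phi(x+b)-x$ equals $b+O(1/\lambda)$ in I. In II the step is bounded and has mean at least $\bar b/2$, so the mean of $e^{-\eta\times{\rm step}}$ is at most $1-c$ for a small fixed $\eta$. In both cases,
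\begin{equation}
\langle U(\Phi(x+b))\rangle_b-U(x)\ge c\,\mathbf 1(x_0\le x\le x_0+c)-C/\lambda .
\label{local}
\end{equation}
Stationarity gives $\Pr(x_0\le Z\le x_0+c)\le C/\lambda$. One more convolution with the density of $b$ bounds the density of $Z$ by $C/\lambda$ on $|x|\le L\lambda$. This proves the claims in I and II.

In III, the mean step of $\theta$ is $(\bar b/\lambda)\cos2\theta+O(\lambda^{-2})$. The test function $\sin2\theta$ gives $\langle\cos^22\theta\rangle=O(1/\lambda)$, so $\Pr(|X|\le4/5)\le C/\lambda$. For $|X|\le4/5$, the mean step of $Z$ is at least $c$. We can therefore use the test function of regime II with $\chi$ supported in $[-3/4,3/4]$ and equal to 1 on $[-2/3,2/3]$. The error in Eq.~(\ref{local}) now occurs only for $|X|\le4/5$. Each unit interval in $|x|\le\lambda/2$ thus has probability at most $C/\lambda^2$, which proves the last claim.
\end{proof}

We next compute the limiting phase distributions, which are those of Refs.~\cite{DG,DKS}. In regime I, Eq.~(\ref{TI}) gives, for smooth $F$,
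\begin{equation}
\langle J^sF(T\theta)\rangle_b-F(\theta)=h\mathcal L_sF+O(\lambda^{-3}).
\end{equation}
The operator $\mathcal L_s$ has smooth coefficients on the circle and is quadratic in $s$. For $F=(1+X^2)^sw(X)$,
\begin{equation}
\mathcal L_sF=(1+X^2)^s\left(\tfrac12w''+X^2w'+2sXw\right).
\label{Ls}
\end{equation}
Taking $s=0$ shows that any weak limit of the density of $X$ satisfies $X^2p_0-p_0'/2=N$ for a constant $N$. The only normalized solution is
\begin{equation}
p_0(X)=2N\int_0^\infty du\,e^{-2u(X+u/2)^2-u^3/6}.
\end{equation}
We have $\langle\ln J\rangle_b=h[2X-\mathcal L_0\ln(1+X^2)]+O(\lambda^{-3})$. The last term in the bracket has zero principal-value average with respect to $p_0$. Consequently
\begin{equation}
\frac\Lambda h\to\Lambda_0=-{\rm PV}\!\!\int Xp_0\,dX=N\sqrt{\frac\pi2}\int_0^\infty u^{1/2}e^{-u^3/6}du=\frac{\pi N}{\sqrt3}.
\label{Lam0}
\end{equation}

We will need one more integral. With $\check p_0(X)=p_0(-X)$, the equation for $p_0$ gives $(p_0\check p_0)'=2N(p_0-\check p_0)$ and $X^3(p_0-\check p_0)=X(p_0+\check p_0)'/2$. Two integrations by parts yield
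\begin{equation}
\int X^2p_0\check p_0\,dX=-\frac{2N}3\int X^3(p_0-\check p_0)\,dX=\frac{2N}{3}.
\label{virial}
\end{equation}

In regime II, the mean step of $\theta$ is $\bar b/\lambda+O(\lambda^{-2})$, so $\theta$ becomes uniform. Also,
\begin{equation}
J=1-\frac{b-\bar b}{\lambda}\sin2\theta+\frac{J_2(\theta,b)}{\lambda^2}+O(\lambda^{-3}),\qquad\int J_2\,d\theta=0,
\label{JII}
\end{equation}
where the last identity follows from $\int J\,d\theta=\pi$. Hence $\Lambda\sim v/8\lambda^2$.

\begin{lemma}\label{Lgrow}
Let $\mathbf u_m=T_m^{-1}\mathbf u_{m-1}$, and let $\Xi$ be the supremum over $\mathbf u_0\neq0$ of the mean number of $m\ge0$ with $|\mathbf u_m|^2\le e|\mathbf u_0|^2$. Then $\lambda P\Xi\le CD$ in all four regimes.
\end{lemma}

\begin{proof}
The decaying solution defines vectors $\mathbf v_m=(-\psi_{m\kappa+1},\lambda\psi_{m\kappa})^{\rm T}/(\sqrt\lambda\,\psi_0)$ with $\mathbf v_{m-1}=\pm T_m\mathbf v_m$. If $\alpha_m$ is the angle between $\mathbf u_m$ and $\mathbf v_m$, the Wronskian $|\mathbf u_m||\mathbf v_m||\sin\alpha_m|$ is constant. The direction of $\mathbf v_m$ is independent of $\mathbf u_m$ and has density at most $P$. Thus $-B\le\langle\ln|\sin\alpha_m|\rangle\le0$ with $B=C\ln(2+P)\ge1$. It follows that
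\begin{equation}
\bigl|\langle\ln(|\mathbf u_m|/|\mathbf u_0|)\rangle-m\Lambda\bigr|\le B .
\label{growth}
\end{equation}

In regime III, start $\mathbf u_0$ at the angle $-\pi/4$. Under $T^{-1}$, the mean of $-\sin2\theta$ decreases by at most $C/\lambda^2$ per step. The mean increment of $\ln|\mathbf u|$ is $-(\bar b/\lambda)\sin2\theta+O(\lambda^{-2})$. After $\lceil\lambda^{3/2}\rceil$ steps, the mean growth is therefore at least $c\lambda^{1/2}\gg B$, and Eq.~(\ref{growth}) gives $\Lambda\ge c/\lambda$.

In every regime we now have $\langle|T^{-1}\mathbf e|^2\rangle_b\le1+C\Lambda$. Divide the lattice into blocks of $n_0=\lceil2B/\Lambda\rceil$ cells. A product of at most $n_0$ matrices has mean squared norm at most $e^{CB}$. The increment of $\ln|\mathbf u|$ over a block or part of a block thus has conditional fourth moment at most $CB^4$. Over a whole block, its conditional mean is at least $B$ by Eq.~(\ref{growth}).

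Burkholder's inequality gives $\Pr(|\mathbf u_m|^2\le e|\mathbf u_0|^2)\le C(1+m/n_0)^{-2}$, so $\Xi\le CB/\Lambda$. This is $O(1)$ in regime 0, $O(\lambda^2)$ in I and II, and $O(\lambda\ln\lambda)$ in III. Lemma \ref{Ldens} completes the proof.
\end{proof}

\subsection{Uniform bound on long delay times}

\begin{lemma}\label{Ltail}
For every measurable function $Y$ with values in $(0,\infty]$,
\begin{equation}
\Pr[Z'>Y(Z)]\le CD\int\frac{dx}{Y(x)} .
\label{tail}
\end{equation}
\end{lemma}

\begin{proof}
Let $A_m=|\mathbf v_m|^2$. By Eq.~(\ref{poles}), $Z'\le C\lambda\sum_{m\ge0}A_m$. For fixed $b_1,\dots,b_m$, we have $dZ_0/d\theta_m=A_m$. We change variables from $\theta_m$ to $Z_0$, in the spirit of Kunz and Souillard \cite{KS}. For any $G\ge0$ depending on $Z_0,b_1,\dots,b_m$, this gives
\begin{equation}
\langle A_mG\rangle\le P\int dx\,\langle G\rangle_x .
\label{tilt}
\end{equation}
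Here $\langle\cdots\rangle_x$ refers to the solution started from $Z_0=x$ and propagated into the sample, as in Lemma \ref{Lgrow}.

Fix a positive function $u(x)$. Decompose according to the first $m$ with $A_m>u(Z)$. These events are disjoint under $\langle\cdots\rangle_x$ as well, so Eq.~(\ref{tilt}) gives
\[
\Pr[\sup\nolimits_mA_m>u(Z)]\le P\int dx/u(x).
\]
Next let $\Sigma=\sum_mA_m\mathbf 1[A_m\le u(Z)]$. Applying Eq.~(\ref{tilt}) at the larger of the two indices gives
\[
\left\langle\frac{\Sigma^2}{u(Z)^2}\right\rangle\le2P\int\frac{dx}{u^2}\sum_{m\le m'}\bigl\langle A_m\mathbf 1(A_m\le u)\mathbf 1(A_{m'}\le u)\bigr\rangle_x .
\]
By the strong Markov property, the mean number of $m$ with $e^{-i-1}<A_m/u\le e^{-i}$ is at most $\Xi$. After each such $m$, the mean number of $m'\ge m$ with $A_{m'}\le u$ is at most $(i+1)\Xi$. The double sum is thus at most $\Xi^2u\sum_{i\ge0}(i+1)e^{-i}$.

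Chebyshev's inequality and the preceding bound now give $\Pr[\sum_mA_m>\Xi u(Z)]\le CP\int dx/u$. Choose $u=Y/(C\lambda\Xi)$ and apply Lemma \ref{Lgrow}.
\end{proof}

In particular, $\Pr(\theta'>u)\le CD/u$ for all $u>0$.

\subsection{Limiting distribution of long delay times}

Put $y=\omega Z'$ and define
\begin{equation}
\rho(E)=\frac{1}{\sqrt3\,\pi|\delta|}\quad\text{(I)},\qquad
\rho(E)=\frac{2a\lambda^3}{\pi v}\quad\text{(II)}.
\end{equation}
In both regimes $\rho$ is comparable to $D$.

\begin{lemma}\label{Llim}
Let $\delta,\omega\to0$. In regime I, assume that $\ell=|\delta|/(\lambda\omega)\to\infty$ and $\lambda^{-1}\ln\ell\to0$, and set $y_*=0$. In regime II, assume that $\pi\lambda\rho\omega\to y_*\in(0,\infty)$. Then, for every continuous $G$ of compact support in $\mathbb R\times(0,\infty)$,
\begin{equation}
\frac{\langle G(Z,y)\rangle}{\rho\omega}\to\int dx\int\frac{dy}{y^2}\,e^{-y_*/y}\,G(x,y).
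\label{limit}
\end{equation}
\end{lemma}

\begin{proof}
We first prove the coarser statement
\begin{equation}
\frac{\langle G(X,y)\rangle}{\lambda\rho\omega}\to\int dX\int\frac{dy}{y^2}\,e^{-y_*(1+X^2)/y}\,G(X,y),
\label{macro}
\end{equation}
and then pass from the scale $Z\sim\lambda$ to the scale $Z\sim1$.

\emph{Step 1: regime II.} The laws of $\tau=\theta'/(\pi\rho)$ are tight by Lemma \ref{Ltail}. By Eq.~(\ref{delayrec}), one cell maps $\tau$ to $J\tau+(v/2\lambda^2)[\sin^2\theta+O(1/\lambda)]$. Apply stationarity to $F(\theta)e^{-s\tau}$. At order $1/\lambda$, it shows that $\theta$ is uniform and independent of $\tau$ in the limit.

For $F=1$, the terms of order $\lambda^{-2}$ and Eq.~(\ref{JII}) show that the limiting Laplace transform of $\tau$ satisfies $s\phi''=\phi$. The bounded solution with $\phi(0)=1$ belongs to the density $\tau^{-2}e^{-1/\tau}$, which is the delay-time law of Ref.~\cite{Tex}. Since $y=\pi\lambda\rho\omega(1+X^2)\tau$, Eq.~(\ref{macro}) follows.

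\emph{Step 2: regime I.} Here we need a tail estimate of the Kesten-Goldie type \cite{KG} that is uniform in $\delta$. Put $\tau=|\delta|\theta'$ and $\xi=\ln(\tau/\ell)$. Then $\Pr(\tau>u)\le C/u$, and one cell maps $\tau$ to $J\tau+h[\sin^2\theta+O(1/\lambda)]$.

Let $F$ be smooth and vanish near $X=\infty$, and consider the equation $\mathcal L_sF_s=F$. At $X\to\pm\infty$, the homogeneous equation associated with Eq.~(\ref{Ls}) has solutions $w\sim|X|^{-2s}$ and $w\sim|X|^{2s-2}e^{-2X^3/3}$, with the usual asymptotic series \cite{Olv}. The function $F_s$ is smooth on the circle exactly when the second solution is absent at $-\infty$ and the first has the same coefficient at both ends. These are two linear conditions, analytic in $s$. Thus $F_s$ is analytic wherever $\mathcal L_s$ has no smooth null function, and it has poles at most at isolated exceptional points.

Suppose that $w=\varrho e^{i\vartheta}$ represents a null function at $s=1+i\zeta$, with $\zeta$ real. The real part of the equation gives $(\varrho'/2+X^2\varrho)'\ge\varrho\vartheta'^2/2$ in the sense of distributions. The expression in parentheses has equal limits at $\pm\infty$, so $\vartheta'=0$. The imaginary part then forces $\zeta=0$.

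At $s=1$, the null space is spanned by $F_*=(1+X^2)\check p_0$, and $\int\mathcal L_1F\,d\theta=0$ for every smooth $F$. Equations (\ref{Ls}) and (\ref{Lam0}) give
\[
\int(\partial_s\mathcal L_s)_{s=1}F_*\,d\theta=2\,{\rm PV}\!\!\int X\check p_0\,dX=2\Lambda_0\ne0 .
\]
The pole at $s=1$ is therefore simple:
\[
F_s=\frac{F_*\int F\,d\theta}{2\Lambda_0(s-1)}+F_s^{\rm reg},
\]
where $F_s^{\rm reg}$ is analytic near the whole line ${\rm Re}\,s=1$.

Take $\chi(\xi)=\int\hat\chi(\zeta)e^{i\zeta\xi}d\zeta$ with $\hat\chi$ smooth and compactly supported, and define
\[
\Psi(\theta,\xi)=-\frac{F_*(\theta)\int F\,d\theta}{2\Lambda_0}\int_\xi^\infty\chi(\xi')\,d\xi'
+\int\hat\chi(\zeta)e^{i\zeta\xi}F^{\rm reg}_{1+i\zeta}(\theta)\,d\zeta .
\]
Then $\mathcal L_{1+\partial_\xi}\Psi=\chi F$. The function $\Psi$ and its derivatives are $O[(1+\xi_+)^{-2}]$, where $\xi_+=\max(\xi,0)$. The tail bound gives $\langle\tau(1+\xi_+)^{-2}\rangle\le C\ln\ell$, so we may apply stationarity to $\tau\Psi$.

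The map $(\theta,\tau)\mapsto(T\theta,J\tau)$ contributes $h\langle\tau\chi F\rangle+O(\lambda^{-3}\ln\ell)$. The additive term in the recursion multiplies $\partial_\tau(\tau\Psi)=\Psi+\partial_\xi\Psi$. This factor is bounded and tends uniformly to $-F_*\int F\int\chi/2\Lambda_0$ as $\xi\to-\infty$. Since the laws of $\tau$ are tight and $\ell\to\infty$, we have $\xi\to-\infty$ in probability. Dividing by $h$ and using Eqs.~(\ref{Lam0}) and (\ref{virial}), we obtain
\begin{equation}
\langle\tau\chi(\xi)F(\theta)\rangle\to\frac{\int X^2p_0\check p_0\,dX}{2\Lambda_0}\int\chi\,d\xi\int F\,d\theta
=\frac{1}{\sqrt3\,\pi}\int\chi\,d\xi\int F\,d\theta .
\end{equation}
The $\tau$-weighted probability of each unit interval of $\xi$ is bounded, so these test functions determine the limit. Since $y=(1+X^2)e^\xi$ and $\lambda\rho\omega=1/(\sqrt3\pi\ell)$, this is Eq.~(\ref{macro}).

\emph{Step 3: passage to $Z\sim1$.} Fix a smooth $G(y)\ge0$ of compact support in $(0,\infty)$, and let $\nu(dx)=\langle G(y)\mathbf 1(Z\in dx)\rangle/(\rho\omega)$. By Lemma \ref{Ltail}, $\nu$ has a uniformly bounded density.

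We have $\omega\lambda\le C|\delta|$ in both regimes. For $|x|\le C\lambda$ and bounded $y$, one cell therefore maps $x$ to $x+b+O[|\delta|(1+x^2)]$ and changes $y$ by $O[|\delta|(1+|x|)]$. For smooth $U$ supported in this range, stationarity of $U(Z)G(y)$ and Lemma \ref{Ltail} give
\begin{equation}
\left|\int[\langle U(x+b)\rangle_b-U(x)]\,\nu(dx)\right|\le C|\delta|\int\left[(1+x^2)|U'|^*+(1+|x|)|U|^*\right]dx .
\label{inv}
\end{equation}
The star denotes a supremum over a neighborhood of $x$ of fixed size.

For fixed $U$, the right side tends to zero. Every subsequential limit of $\nu$ is thus invariant under convolution with the law of $b$. The characteristic function of $b$ equals 1 only at the origin, so the Fourier transform of the limit is supported there. Since its density is bounded, the limit is $\nu_0\,dx$ for a constant $\nu_0$. This is the Choquet-Deny argument \cite{CD}.

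To find $\nu_0$, let $j=2$ in I and $j=1$ in II, so that $|\delta|\lambda^{j+1}$ is constant. Choose $U(x)=U_0(x)\chi(x/\eta\lambda)$. Here $U_0$ is smooth, vanishes for $x\le0$, and equals $x^{j-1}$ for $x\ge1$, while $\chi$ is now a cutoff equal to 1 near the origin. The right side of Eq.~(\ref{inv}) is $O(\eta^{j+1})+o(1)$. On a range of length $O(\eta\lambda)$, Taylor's formula gives
\[
\langle U(x+b)\rangle_b-U(x)=K(x)+\frac1{\eta\lambda}K_1\!\left(\frac{x}{\eta\lambda}\right)+O[(\eta\lambda)^{-2}].
\]
The functions $K(x)=\langle U_0(x+b)\rangle_b-U_0(x)$ and $K_1(u)=\mathbf 1(u>0)\langle b^j\rangle(u^{j-1}\chi)^{(j)}/j!$ are smooth and compactly supported. They satisfy $\int K=-\int K_1=\langle b^j\rangle/j!\ne0$. Evaluating the $K_1$ term with Eq.~(\ref{macro}), we find
\[
\nu_0\int K\,dx+\int du\,K_1(u)\int\frac{dy}{y^2}\,G(y)\,e^{-y_*(1+\eta^2u^2)/y}=O(\eta^{j+1}).
\]
Letting $\eta\to0$ gives $\nu_0=\int G(y)e^{-y_*/y}y^{-2}dy$, which proves Eq.~(\ref{limit}).
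\end{proof}

\subsection{Correlation of the reflection at two energies}

Near each $E_R$, we define the main energy range $\mathcal I$ by
\begin{equation}
\omega^{3/4}\ln^{1/2}(1/\omega)<|\delta|<\ln^{-4}(1/\omega)\quad\text{(I)},\qquad
\omega^{1/2}/M_0<|\delta|<M_0\,\omega^{1/2}\quad\text{(II)},
\end{equation}
with $M_0$ fixed. Lemma \ref{Llim} holds uniformly on $\mathcal I$, because every sequence of energies in $\mathcal I$ has a subsequence satisfying its hypotheses. Put $\mathcal N=\omega\int_{\mathcal I}\rho\,dE$ and $z=Z(E+\omega)-Z(E)$. The poles of $Z$ are dense in the spectrum, so the replacement of $z$ by $y$ needs a proof.

\begin{lemma}\label{Llin}
For every $\eta>0$ and every compact set $\mathcal C\subset\mathbb R\times(0,\infty)$,
\[
\int_{\mathcal I}dE\,\Pr[(Z,y)\in\mathcal C,\ |z-y|>\eta]=o(\mathcal N).
\]
\end{lemma}

\begin{proof}
Let $\mathcal I^+$ be the open $L\omega$-neighborhood of $\mathcal I$, with $L$ fixed below. We first count the poles in $\mathcal I^+$ with residue $\mu_k\le u$. Lemma \ref{Ltail} gives
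\[
\Pr(|Z|\ge M/2,\ Z'>Z^2/4u)\le CDu/M .
\]
Boole's equality \cite{Loo} states that a sum of simple poles with positive residues of total mass $\mu$ exceeds $M$ in modulus on a set of measure $2\mu/M$. On the interval $|E-E_k|<\mu_k/M$, the other poles therefore contribute less than $M/2$ to $|Z|$, except on a set of measure $o(1/M)$ as $M\to\infty$. The displayed event holds on the rest of this interval.

Integrating over $\mathcal I^+$ and applying Fatou's lemma gives $\langle\sum\mu_k\rangle\le Cu\int_{\mathcal I^+}D\,dE$, where the sum runs over the poles just specified. A dyadic decomposition of the residues yields
\begin{equation}
\Bigl\langle\sum\sqrt{\mu_k}\Bigr\rangle\le C\sqrt u\int_{\mathcal I^+}D\,dE .
\label{count}
\end{equation}

Now suppose that $y\le M_1$. By Eq.~(\ref{poles}),
\[
z-y=\omega^2\sum_k\frac{\mu_k}{(E_k-E)^2(E_k-E-\omega)} .
\]
Poles with $|E_k-E|>L\omega$ contribute at most $M_1/(L-1)$, which is below $\eta/2$ for large $L$. The remaining poles have $\mu_k\le u=M_1L^2\omega$. They contribute at most $2\omega[H(E)+H(E+\omega)]$, where $H(E)=\sum\mu_k/(E_k-E)^2$ runs over the poles in Eq.~(\ref{count}).

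Removing intervals of radius $\sqrt{\mu_k/s}$ and applying Markov's inequality shows that the set $\{H>s\}$ has measure at most $4\sum\sqrt{\mu_k/s}$. With $s=\eta/8\omega$, we obtain
\begin{equation}
\int_{\mathcal I}dE\,\Pr(y\le M_1,\ |z-y|>\eta)\le C\mathcal N .
\label{badmass}
\end{equation}
This bound places no restriction on $Z$.

Finally, regard $z$ as a point of the circle $\mathbb R\cup\{\infty\}$. Let $G(y,z)\ge0$ be continuous with compact support in $\{0<y<\infty,\ z\ne y\}$, and put
\[
\nu(dx)=\mathcal N^{-1}\int_{\mathcal I}dE\,\langle G(y,z)\mathbf 1(Z\in dx)\rangle .
\]
For bounded $x$ and $y$, one cell maps $(x,y,z)$ to $(x+b,y,z)+o(1)$, uniformly in $z$ on the circle. As in Step 3 above, every limit of $\nu$ is a multiple of $dx$. By Eq.~(\ref{badmass}), it has finite total mass. It is therefore zero.
\end{proof}

\begin{proof}[Proof of the theorem]
Let $\Delta$ be the modulus of the change in Eq.~(\ref{refl}) when $Z(E)$ is replaced by $Z(E+\omega)$ at fixed $q=q(E)$:
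\begin{equation}
\Delta=\frac{2|z|\sin q}{|Z+e^{iq}|\,|Z+z+e^{iq}|}\le2 .
\end{equation}
At fixed real $Z$, we have $|\partial_E\tilde r|\le1/\sin^2q$. The changes of $q$ and $f$, together with the cutoffs at $\pm2$, thus add at most $C\min\{1,\omega/{\rm dist}(E,\pm2)\}$ to $g(E+\omega)-g(E)$. Hence
\begin{equation}
Q(\omega)^{1/2}=\left(\int_{-2}^2|f|^2\langle\Delta^2\rangle\,dE\right)^{1/2}+O(\omega^{1/2}).
\label{Qdelta}
\end{equation}

We use two bounds on $\Delta$. Let $d_1=2\omega Z'\sin q/|Z+e^{iq}|^2$, and let $d_2$ be the same expression with $Z$ and $Z'$ taken at $E+\omega$. The Cauchy-Schwarz inequality applied to Eq.~(\ref{poles}) gives $\Delta^2\le\min(4,d_1d_2)$. For $|\delta|>2\omega$, and also in regime 0, Lemma \ref{Ltail} gives $\Pr(d_i>u)\le CD\omega/u$ uniformly in $q$. Therefore
\begin{equation}
\langle\Delta^2\rangle\le CD\omega .
\label{outer}
\end{equation}
Near $E_R$, the second form of Eq.~(\ref{refl}) and Lemma \ref{Ldens} also give, for $|\delta|>2\omega$,
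\begin{equation}
\langle\Delta^2\rangle\le C/\lambda\quad\text{(I, II)},\qquad\langle\Delta^2\rangle\le C/\lambda^2\quad\text{(III)}.
\label{inner}
\end{equation}

Regime 0 and the strips $|\delta|\le2\omega$ contribute $O(\omega)$ to the integral in Eq.~(\ref{Qdelta}). For the other energies outside $\mathcal I$, we use Eq.~(\ref{inner}) at small $|\delta|$ and Eq.~(\ref{outer}) at large $|\delta|$. Their contributions are as follows.
\begin{itemize}
\item Regime I contributes $O[\omega\ln^{2/3}(1/\omega)]+O[\omega\ln\ln(1/\omega)]$.
\item Regime II contributes $O(M_0^{-1/2}\omega^{3/4})$.
\item Regime III, split at $|\delta|=\omega^{2/5}$, contributes $O[\omega^{4/5}\ln(1/\omega)]$.
\end{itemize}

Inside $\mathcal I$, we may restrict $(Z,y)$ to a compact set. Indeed, if $d_1\le\eta^2$ with $\eta<1$, then
\[
\Delta^2\le d_1^2\mathbf 1(d_1\le\eta)+d_2^2\mathbf 1(d_2\le\eta)+\min(4,\eta^2d_2)\mathbf 1(d_2>\eta),
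\]
and the right side has mean at most $CD\omega\eta$. If $d_1>\eta^2$, then $y\ge c\eta^2$. By Lemma \ref{Ltail}, the part of this event with $|Z|>M$ or $y>M^2$ has probability at most $CD\omega/(M\eta^2)$. Both errors are arbitrarily small multiples of $\rho\omega$ if we choose first $\eta$ and then $M$.

On the compact set, Lemma \ref{Llin} replaces $z$ by $y$, and Lemma \ref{Llim} gives the distribution of $(Z,y)$. With $s_R=\sin q_R$, the integral over $Z$ is a convolution of two Lorentzians:
\[
\int\frac{4s_R^2y^2\,dx}{(x^2+s_R^2)[(x+y)^2+s_R^2]}=\frac{8\pi s_Ry^2}{y^2+4s_R^2}.
\]
We arrive at
\begin{equation}
\int_{\mathcal I}|f|^2\langle\Delta^2\rangle\,dE=|f(E_R)|^2\,\omega\int_{\mathcal I}dE\,\rho(E)\int_0^\infty\frac{8\pi s_R\,e^{-y_*/y}}{y^2+4s_R^2}\,dy+o(\mathcal N).
\label{key}
\end{equation}

For $\bar b=0$, we have $y_*=0$ and the inner integral equals $2\pi^2$. The two sides of $E_R$ give $\int_{\mathcal I}dE/|\delta|\sim\frac32\ln(1/\omega)$. Hence
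\begin{equation}
Q(\omega)\sim\sqrt3\,\pi\,\omega\ln(1/\omega)\sum_{E_R}|f(E_R)|^2 .
\label{Q1}
\end{equation}

For $\bar b\ne0$, we have $y_*=2\bar b^2\omega/(av\delta^2)$ and $\rho\omega=y_*/(\pi\lambda)$. We take $y_*$ as the integration variable and let $M_0\to\infty$ after $\omega\to0$. The required integrals are
\[
\int_0^\infty y_*^{-3/4}e^{-y_*/y}dy_*=\Gamma(\tfrac14)\,y^{1/4},\qquad
\int_0^\infty\frac{y^{1/4}dy}{y^2+4s_R^2}=\frac{\pi(2s_R)^{-3/4}}{2\cos(\pi/8)} .
\]
They give
\begin{equation}
Q(\omega)\sim\frac{2\pi\Gamma(1/4)}{\cos(\pi/8)}\,|\bar b|\left(\frac\omega v\right)^{3/4}\sum_{E_R}|f(E_R)|^2\left(\frac{s_R}{a}\right)^{1/4}.
\label{Q2}
\end{equation}

We now apply Eq.~(\ref{pitman}) to Eqs.~(\ref{Q1}) and (\ref{Q2}), with $\alpha=1$ and $\alpha=3/4$, respectively. The $O(1/t)$ contribution of negative times is negligible in both cases. Using $\Gamma(1/4)\Gamma(3/4)=\sqrt2\,\pi$ and $a=\kappa/(2\sin^2k_R)$ gives Eqs.~(\ref{main1}) and (\ref{main2}).
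\end{proof}

\subsection{Origin of the apparent diffusive exponent}

The proof shows where the two laws come from. Each energy that is not too close to $E_R$ contributes the usual $t^{-2}$ decay, with a weight $\rho(E)$ that diverges at $E_R$. For centered disorder, $\rho$ grows as $1/|\delta|$ down to $|\delta|\sim t^{-3/4}$, which gives the logarithm. The variance of the disorder cancels from $\rho$, which is why the coefficient is universal. For $\bar b\ne0$, the weight grows as $|\delta|^{-3/2}$ on one side of $E_R$ down to $|\delta|\sim t^{-1/2}$, which gives the extra factor $t^{1/4}$.

The following comparison with Ref.~\cite{NPK} is only an estimate, since we have not determined the subleading terms. For a packet of width $\sigma$ centered at $E_R$, the logarithm comes from $t^{-3/4}\lesssim|\delta|\lesssim\sigma$. It should therefore appear as $\ln(t/t_*)$ with $t_*\sim\sigma^{-4/3}$, and a power-law fit should return
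\begin{equation}
\gamma_{\rm eff}(t)\approx2-\frac1{\ln(t/t_*)} .
\end{equation}
For $\sigma=0.05$, we have $\ln t_*\approx4$. At the center of the fitting range $5<\ln t<8$ used in that paper, this gives $\gamma_{\rm eff}\approx1.6$, compared with the reported minima of 1.51--1.52.

The disorder strength enters this estimate only through $t_*$, inside the logarithm, which is consistent with the observed insensitivity to $W$. The anomalous term is proportional to $|f(E_R)|^2$, whose full width at half maximum as a function of $E_0$ is $2.35\sigma\approx0.12$. This is close to the reported dip width of 0.15 and suggests that the width is set by the packet.

\section{Conclusion}

We have determined the leading long-time behavior of the intensity reflected by a semi-infinite disordered mosaic lattice, for every period $\kappa\ge2$ and every bounded disorder density of compact support. The quasi-resonances dominate this behavior, but they do not produce classical diffusion. For centered disorder, the intensity still to be reflected decays as $t^{-1}\ln t$, with the universal coefficient $\sqrt3/2\pi$ per unit spectral weight at the quasi-resonances. Otherwise it decays as $t^{-3/4}$, with the coefficient given in Eq.~(\ref{main2}). The background potential $V_0$ therefore switches the system between two different laws, which could be tested in waveguide arrays.

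Our theorem determines the reflectance averaged over time windows of any fixed relative width. We have not proved the corresponding statement pointwise in time. It would also be useful to compute the constant accompanying $\ln t$ and the crossover between the two laws at small $\bar b$, since both are needed for a quantitative comparison at moderate times.

\end{document}
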